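\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Dymov's averaging theorem\\ for rotators with alternated spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a lattice of $N$ nonlinear rotators with alternated spins, coupled to each other with strength $\eps^a$, $a\ge 1/2$, and to thermostats with strength $\eps$. Dymov proved that as $\eps\to0$ the actions converge to an autonomous diffusion, uniformly in $N$, and that the stationary measures converge as well. We give a short proof of the full result, under slightly weaker assumptions. An explicit correction of the actions replaces the global canonical transformation. Resonances are excluded only after passing to the limit, where the occupation times formula suffices. The proof needs no equation for the angles, no Krylov estimate and no discretization of time.
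\end{abstract}

\section{Introduction}

\subsection{The model and the theorem}

Let $\CC_1\subset\CC_2\subset\cdots\subset\Z^d$, where $\CC_N$ has $N$ sites, and let $\CC_\infty=\bigcup_N\CC_N$. Site indices range over the set $\CC_N$ under consideration. We write $|j|$ for the $\ell^1$ norm and $k\sim j$ if $|k-j|=1$. For $z,w\in\C$ put $z\cdot w=\operatorname{Re}z\bar w$. The actions and angles of $u\in\C^{\CC_N}$ are $I_j=|u_j|^2/2$ and $\ph_j=\arg u_j$, with $\arg0=0$.

Fix $a\ge1/2$ and let $0<\eps\le1$. In slow time, the system of \cite{D} is
\begin{equation}\label{sys}
du_j=\big(\eps^{-1}i\,\omega_j(I_j)\,u_j+\eps^{a-1}b_j(u)+g_j(u)\big)\,dt+\sqrt{\TT_j}\,d\beta_j,\qquad j\in\CC_N,
\end{equation}
where
\[
\omega_j(x)=(-1)^{|j|}f(2x),\qquad b_j(u)=i\sum_{k\sim j}G'(|u_j-u_k|^2)(u_j-u_k).
\]
The real and imaginary parts of the $\beta_j$ are independent standard Brownian motions. The functions $f,G$ and the temperatures $0<\TT_j\le C$ do not depend on $N$. Throughout, $c$ and $C$ denote positive constants independent of $\eps$, $N$ and the sites. We assume the following, for some $p\ge2$.

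\begin{itemize}
\item[(H1)] The real functions $f,G$ are $C^2$ in a neighbourhood of $[0,\infty)$. The zeros of $f'$ form a Lebesgue null set. For $x\ge0$,
\begin{gather*}
f(x)\ge c(1+x^{p/2}),\qquad x^{1/2}|f'(x)|+x|f''(x)|\le Cf(x),\\
x^{1/2}|G'(x)|+x|G''(x)|\le C(1+x^{(p-1)/2}).
\end{gather*}
\item[(H2)] Each $g_j$ is a $C^2$ function of $(u_k)_{|k-j|\le1}$, and does not depend on $N$ once $N$ is large (depending on $j$). Its first and second derivatives grow at most polynomially, uniformly in $j$ and $N$, and $|g_j|\le C(1+\sum_{|k-j|\le1}|u_k|^{p-1})$. For some $\gamma\in(0,1)$ and all $j,N$,
\begin{equation}\label{diss}
\sum_k\gamma^{|k-j|}g_k(u)\cdot u_k\le C-c\sum_k\gamma^{|k-j|}|u_k|^p .
\end{equation}
\item[(H3)] The initial value is the restriction to $\CC_N$ of a random vector $u_0=(u_{0j})_{j\in\CC_\infty}$, independent of the noise, with $\E e^{\alpha_0|u_{0j}|^2}\le C$ for some $\alpha_0>0$.
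\end{itemize}
These conditions follow from assumptions HF, HG, Hg, HI and the conventions of \cite[Section~2]{D}.

Let $d\ph$ be normalized Lebesgue measure on the torus of angles. For a function $h(u)$, its average $\av h=\int h\,d\ph$ is a function of the actions. The \emph{averaged equation}, for $N\le\infty$, is
\begin{equation}\label{avg}
dX_j=\big(R_j(X)+\TT_j\big)\,dt+\sqrt{2\TT_jX_j}\,dW_j,\qquad R_j=\av{g_j\cdot u_j},\qquad j\in\CC_N .
\end{equation}
Here the $W_j$ are independent standard real Brownian motions, and solutions are continuous and nonnegative.

A \emph{stationary measure} is the one-time law of a stationary weak solution. An equation is \emph{mixing} if it has a unique stationary measure and the law of every solution converges weakly to it as $t\to\infty$. A convergence of measures is \emph{uniform in $N$} if, for each finite $\Lambda\subset\CC_\infty$, the $\Lambda$-marginals converge in the dual-Lipschitz metric uniformly over all finite $N$ with $\Lambda\subset\CC_N$.

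\begin{theorem}[{Dymov \cite[Theorems 2.2 and 2.3]{D}}]
Assume \textup{(H1)--(H3)}. Let $N<\infty$, and let $I^\eps(t)$ be the actions of the solution of \eqref{sys}.
\begin{itemize}
\item[(a)] Equation \eqref{avg} has a weak solution $I^0$ with $\Law I^0(0)=\Law I(u_0)$, and it is unique in law. For every $T$, $I^\eps\to I^0$ in law in $C([0,T];\R^N)$ as $\eps\to0$, uniformly in $N$.
\item[(b)] Equations \eqref{sys} and \eqref{avg} are mixing. Call their stationary measures $\mu^{\eps,N}$ and $\pi^N$.
\item[(c)] As $\eps\to0$, the law of $(I,\ph)$ under $\mu^{\eps,N}$ converges weakly to $\pi^N\times d\ph$. This convergence is uniform in $N$ if \eqref{avg} on $\CC_\infty$ has only one stationary measure $\pi^\infty$ with $\sup_j\int x_j\,d\pi^\infty<\infty$.
\item[(d)] $\displaystyle\lim_{t\to\infty}\lim_{\eps\to0}\Law I^\eps(t)=\lim_{\eps\to0}\lim_{t\to\infty}\Law I^\eps(t)=\pi^N$.
\end{itemize}
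\end{theorem}

\subsection{Previous work}

Averaging for stochastic perturbations of size $\eps$ of integrable systems, which corresponds to $a=1$, was developed by Freidlin and Wentzell \cite{FW03,FW06}, by Kuksin and Piatnitski \cite{KP} and by Kuksin \cite{K10}, following Khasminskii. A general finite-dimensional theory, which allows non-additive noise, is due to Huang, Kuksin and Piatnitski \cite{HKP}; see also the survey \cite{K25}. It uses Khasminskii's method and a bound, uniform in $\eps$, on the time spent near $\{u_j=0\}$. It covers neither $a<1$ nor uniformity in $N$.

The only proof of the theorem known to us is Dymov's \cite{D}. Most of its length lies in three steps.
\begin{enumerate}
\item A global canonical transformation removes the interaction to first order. Its smoothness at $\{u_j=0\}$ is proved, and the transformed Hamiltonian, dissipation, noise and It\^o terms are estimated in weighted norms (Theorem~3.1 and Section~6 of \cite{D}).
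\item Krylov's estimate and a local time argument bound the time spent near resonances and near $\{u_j=0\}$, uniformly in $\eps$ and $N$ (Lemma~4.3 and Section~5.1).
\item The singular equations for the angles are compared with linear flows on time intervals of length $\eps^{7/8}$, outside several exceptional events (Lemma~4.4 and Section~5.2).
\end{enumerate}

\subsection{What is new}

Our contribution is a proof that dispenses with all three steps.

In place of the first step, we keep the original variables and apply It\^o's formula to
\begin{equation}\label{J}
J_j=I_j+\eps^a\chi_j,\qquad \chi_j=\frac12\sum_{k\sim j}\frac{G(|u_j-u_k|^2)}{\omega_j(I_j)-\omega_k(I_k)} .
\end{equation}
The singular drift cancels exactly. The term of order $\eps^{2a-1}$ that replaces it is odd under $u\mapsto\bar u$, so its average is zero. It also grows more slowly than the dissipation, which gives the a priori bounds.

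In place of the other two steps, we pass to the limit before averaging. Every limit of the actions is a semimartingale whose brackets are known before its drift is. By the occupation times formula it spends zero time on the exact resonances, and this qualitative fact is all that averaging requires. The set $\{u_j=0\}$ causes no difficulty in the averaging step, since there the invariant torus just has smaller dimension.

The proof treats all $a\ge1/2$ at once. It needs only $f,G\in C^2$, instead of $C^3$ and $C^4$. It needs \eqref{diss} for one $\gamma$, instead of all $\gamma$ near $1$.

Several ingredients are borrowed. Correctors are a standard device \cite{PSV}, and similar ones appear in Lyapunov functions for chains of oscillators and rotors \cite{HM,CEP}. Up to a function of the actions, \eqref{J} is the first-order expansion of Dymov's transformed action. Taking the limit first is in the spirit of Kurtz \cite{Ku92}. From \cite{D} we keep the exponential weights, the use of the infinite system to obtain uniformity in $N$, and the use of Kuksin's effective equation \cite{K10} to obtain mixing. These parts are proved again below. No result of \cite{D} and no stochastic averaging theorem is assumed.

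\subsection{Classical facts}

Besides basic stochastic calculus and weak convergence, we use the following.

\begin{itemize}
\item[(F1)] \cite[Chapters 3 and 4]{Kh}. Consider an It\^o equation in $\R^n$ with locally Lipschitz drift, constant invertible noise matrix and generator $L$. Suppose $LV\le C-cV$ for some $C^2$ function $V\ge0$ that tends to infinity at infinity. Then solutions are global and unique, and the equation is mixing.
\item[(F2)] \cite[VI.1.6, VI.1.2, IX.3.3]{RY}. Let $Y$ be a real continuous semimartingale with bracket $[Y]$.

(i) For every Lebesgue null Borel set $Z\subset\R$, $\int_0^\infty\one_Z(Y)\,d[Y]=0$ almost surely.

(ii) If $d[Y]\le C|Y|\,dt$, the local time of $Y$ at $0$ vanishes. Tanaka's formula then reads $d|Y|=\sgn(Y)\,dY$, where $\sgn0=-1$.
\item[(F3)] \cite{YW}; in this generality, \cite[Lemmas 2.4 and 2.11]{Ku14}. Two weak solutions of a finite or countable system of It\^o equations with the same initial law have copies on one filtered probability space that solve the system with the same initial value and the same Brownian motions.
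\item[(F4)] (Kronecker--Weyl.) For a linear flow on a torus with rationally independent frequencies, the time averages of a continuous function converge uniformly to its mean.
\end{itemize}

\section{The corrected actions}

Let $\nabla_j$ and $\Delta_j$ be the gradient and the Laplacian in $u_j\in\R^2$. Let $\partial_{\ph_j}=(iu_j)\cdot\nabla_j$; this vector field is smooth on the whole space. The generator of \eqref{sys} is $L=\eps^{-1}A+\eps^{a-1}B+S$, where
\[
A=\sum_j\omega_j(I_j)\,\partial_{\ph_j},\qquad B=\sum_jb_j\cdot\nabla_j,\qquad S=\sum_j\big(g_j\cdot\nabla_j+\tfrac12\TT_j\Delta_j\big).
\]

\begin{lemma}\label{corr}
The function $\chi_j$ in \eqref{J} and its first and second derivatives are bounded by $C$. Moreover,
\begin{gather}
LJ_j=g_j\cdot u_j+\TT_j+\eps^{2a-1}B\chi_j+\eps^aS\chi_j,\label{LJ}\\
\av{B\chi_j}=0,\qquad |B\chi_j|+|S\chi_j|\le C\Big(1+\sum_{|k-j|\le2}|u_k|^{p-1}\Big).\label{rem}
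\end{gather}
\end{lemma}

\begin{proof}
Let $k\sim j$ and $G_{jk}=G(|u_j-u_k|^2)$. Since the spins alternate, $\omega_j-\omega_k=(-1)^{|j|}F$, where
\[
F=f(|u_j|^2)+f(|u_k|^2)\ge c(1+|u_j|^p+|u_k|^p).
\]
By (H1), the derivatives of $F$ and of $G_{jk}$ of orders $0,1,2$ are bounded by $CF$. By the quotient rule, those of $G_{jk}/F$ are bounded by $C$. This proves the first claim. The inequality in \eqref{rem} follows, because $\chi_j$ depends only on $(u_k)_{|k-j|\le1}$, while $b_k$ and $g_k$ have growth of order $p-1$.

The function $G_{jk}$ is invariant under a common rotation of $u_j$ and $u_k$, so $\partial_{\ph_k}G_{jk}=-\partial_{\ph_j}G_{jk}$. Hence $AG_{jk}=(\omega_j-\omega_k)\partial_{\ph_j}G_{jk}$. Since $A$ annihilates functions of the actions,
\begin{equation}\label{homol}
A\chi_j=\frac12\sum_{k\sim j}\partial_{\ph_j}G_{jk}=\sum_{k\sim j}G'(|u_j-u_k|^2)\,(u_j-u_k)\cdot iu_j=-b_j\cdot u_j=-BI_j .
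\end{equation}
So the terms of order $\eps^{a-1}$ in $LJ_j$ cancel. Together with $AI_j=0$ and $SI_j=g_j\cdot u_j+\TT_j$, this gives \eqref{LJ}.

Finally, $\chi_j(\bar u)=\chi_j(u)$, so $(\nabla_k\chi_j)(\bar u)=\overline{\nabla_k\chi_j(u)}$. On the other hand $b_k(\bar u)=-\overline{b_k(u)}$. Thus $(B\chi_j)(\bar u)=-(B\chi_j)(u)$. Conjugation preserves the actions and the measure $d\ph$, so $\av{B\chi_j}=0$.
\end{proof}

\begin{lemma}\label{tails}
Equation \eqref{sys} has unique global solutions and is mixing. There is $\alpha>0$, independent of $\eps,N,j$, such that the solution started from $u_0$ and the stationary solution both satisfy
\begin{equation}\label{tail}
\PP\Big(\sup_{t\le T}I_j(t)>r\Big)\le C(1+T)\,e^{-\alpha r}\qquad\text{for all $j$ and all }r,T\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$ and put $w_k=\gamma^{|k-j|}$. Then $\sum_kw_k\le C$, and $w_k\le Cw_l$ when $|k-l|\le2$. Let $V=C_0+\sum_kw_kJ_k$. Since the $\chi_k$ are bounded, we can choose the constant $C_0$ so that
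\[
1+\sum_kw_kI_k\le V\le C+\sum_kw_kI_k .
\]
By Lemma~\ref{corr} and \eqref{diss}, and because $2a-1\ge0$ and $p\ge2$,
\[
LV\le C+\sum_kw_k\big(C|u_k|^{p-1}-c|u_k|^p\big)\le C'-c'V .
\]
The first claim now follows from (F1).

We have $|\nabla_kV|\le Cw_k(1+|u_k|)$, so $\sum_k\TT_k|\nabla_kV|^2\le CV$. For a sufficiently small $\alpha>0$, the function $U=e^{\alpha V}$ therefore satisfies
\[
LU=\alpha U\Big(LV+\frac\alpha2\sum_k\TT_k|\nabla_kV|^2\Big)\le\alpha U\Big(C'-\frac{c'}2V\Big)\le C_1-U .
\]
Decrease $\alpha$, if necessary, so that $\alpha\sum_{k\in\Z^d}\gamma^{|k|}\le2\alpha_0$. Then $\E U(u_0)\le C$ by (H3) and Jensen's inequality. It\^o's formula for $e^t(U-C_1)$ and Fatou's lemma give $\E U(u(t))\le C_1+e^{-t}\E U(u_0)$. Letting $t\to\infty$, we get $\int U\,d\mu^{\eps,N}\le C_1$.

Thus, for both solutions, $U(u(t))+C_1(T-t)$ is a nonnegative supermartingale on $[0,T]$ with initial mean at most $C(1+T)$. Since $U\ge e^{\alpha I_j}$, the maximal inequality gives \eqref{tail}.
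\end{proof}

\section{The averaged equation}

The next proof combines the Yamada--Watanabe argument with an iteration over boxes of the kind used in \cite{LLL}.

\begin{lemma}\label{uniq}
Let $N\le\infty$, and let $X,Y$ be weak solutions of \eqref{avg} with the same initial law. If $N=\infty$, assume that both satisfy \eqref{tail}. Then $X$ and $Y$ have the same law.
\end{lemma}

\begin{proof}
Let $\rho(y)$ be the mean over $\ph$ of $g_j\cdot u_j$ at the point $u=(y_ke^{i\ph_k})_k$, where $y_k\in\R$. Then $R_j(x)=\rho(y)$ for $y_k=\sqrt{2x_k}$. The function $\rho$ is $C^2$ and even in each variable. By the mean value theorem, $\partial_{x_k}R_j=y_k^{-1}\partial_{y_k}\rho$ is a value of $\partial_{y_k}^2\rho$ at an intermediate point. So by (H2) there is $q\ge1$ such that
\begin{equation}\label{lip}
|R_j(x)-R_j(x')|\le CK^q\max_{|k-j|\le1}|x_k-x'_k|
\end{equation}
whenever $K\ge1$ and the coordinates involved lie in $[0,K]$.

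By (F3) we may assume that $X$ and $Y$ have the same noise and the same initial value. For $n\ge1$, put $K=n^{1/(2q)}$. Let $\sigma_n$ be the first time that some $X_k$ or $Y_k$ with $|k|\le n$ exceeds $K$. For fixed $t$ we have $\PP(\sigma_n<t)\to0$ as $n\to\infty$. For finite $N$ this holds by continuity of the paths. For $N=\infty$, \eqref{tail} bounds this probability by $C(1+t)n^de^{-\alpha K}$.

Since $(\sqrt x-\sqrt{x'})^2\le|x-x'|$, fact (F2)(ii) applies to $X_j-Y_j$. For $|j|<n$ it gives
\[
\E|X_j-Y_j|(t\wedge\sigma_n)\le\E\int_0^{t\wedge\sigma_n}|R_j(X)-R_j(Y)|\,ds .
\]
Put $\delta_r(t)=\max_{|j|\le r}\E|X_j-Y_j|(t\wedge\sigma_n)$. Then $\delta_n\le K$, and \eqref{lip} gives $\delta_r(t)\le C\sqrt n\int_0^t\delta_{r+1}(s)\,ds$ for $r<n$. Iterating, we obtain for fixed $r$ and $t$
\[
\delta_r(t)\le K\,\frac{(Ct\sqrt n)^{n-r}}{(n-r)!}\longrightarrow0\qquad(n\to\infty).
\]
Hence $X_j(t)=Y_j(t)$ almost surely, for all $j$ and $t$.
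\end{proof}

\begin{lemma}\label{mix}
For finite $N$, equation \eqref{avg} has a weak solution for every initial law, and it is mixing.
\end{lemma}

\begin{proof}
Consider the effective equation
\[
dv_j=\hat g_j(v)\,dt+\sqrt{\TT_j}\,d\beta_j,\qquad \hat g_j(v)=\int e^{-i\theta_j}g_j\big((e^{i\theta_k}v_k)_k\big)\,d\theta ,
\]
where $d\theta$ is normalized Lebesgue measure on the torus. Its drift is $C^2$, and $\hat g_j(v)\cdot v_j=R_j(I(v))$. Averaging \eqref{diss} over the angles shows that (F1) applies, with $V=\sum_k\gamma^{|k-j|}I_k$. So the effective equation has global solutions and is mixing.

By It\^o's formula, $I(v)$ solves \eqref{avg} with the independent Brownian motions $dW_j=e^{i\arg v_j}\cdot d\beta_j$. The law of $I(v(0))$ can be chosen arbitrarily. By Lemma~\ref{uniq}, every solution of \eqref{avg} has the law of such a process $I(v)$. Hence \eqref{avg} is mixing.
\end{proof}

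\section{Passing to the limit}

We treat fixed and growing $N$ together. Let $\eps_n\to0$ and $N_n\to N\in\N\cup\{\infty\}$. Let $u^n$ solve \eqref{sys} with parameters $(\eps_n,N_n)$, and be either started from $u_0$ or stationary. Let $I^n=I(u^n)$. Coordinates outside $\CC_{N_n}$ are set to zero, and statements about given sites are meant for large $n$. For fixed $j\in\CC_N$, the functions $g_j$, $\chi_j$, $B\chi_j$ and $S\chi_j$ do not depend on $n$ once $n$ is large.

The space $C([0,\infty))$ carries the topology of locally uniform convergence, and its powers carry the product topology.

\begin{proposition}\label{limit}
Along a subsequence, $I^n$ converges in law in $C([0,\infty))^{\CC_N}$ to a process $X$, and the following hold.
\begin{itemize}
\item[(i)] $X$ is a weak solution of \eqref{avg} and satisfies \eqref{tail}.
\item[(ii)] Almost surely, $X_j(t)>0$ for all $j$ and almost all $t$.
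\item[(iii)] Let $\Lambda\subset\CC_N$ be finite, and let $h:\C^\Lambda\to\R$ be continuous with at most polynomial growth. Then for every $t$,
\begin{equation}\label{erg}
\E\Big|\int_0^t\big(h(u^n(s))-\av h(I^n(s))\big)\,ds\Big|\longrightarrow0 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{tail}, every moment of $\sup_{t\le T}|u^n_j(t)|$ is bounded uniformly in $n$ and $j$. We use this throughout.

\medskip\noindent\emph{Step 1: the limit is a semimartingale.}
It\^o's formula gives
\[
J_j(u^n(t))=J_j(u^n(0))+D^n_j(t)+M^n_j(t),\qquad D_j^n(t)=\int_0^tLJ_j(u^n)\,ds ,
\]
where the $M^n_j$ are continuous martingales. By Lemma~\ref{corr},
\begin{equation}\label{brn}
\frac d{dt}[M^n_j,M^n_k]=\sum_l\TT_l\,\nabla_lJ_j\cdot\nabla_lJ_k=2\delta_{jk}\TT_jI^n_j+O\big(\eps_n^a(1+|u^n_j|+|u^n_k|)\big).
\end{equation}
By \eqref{LJ}, \eqref{rem}, \eqref{brn} and the Burkholder--Davis--Gundy inequality,
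\[
\E|D^n_j(t)-D^n_j(s)|^4+\E|M^n_j(t)-M^n_j(s)|^4\le C(T)\,|t-s|^2,\qquad s,t\le T .
\]
Also $|J_j-I_j|\le C\eps_n^a$. By Kolmogorov's criterion, $(I^n,D^n,M^n)$ is tight. Pass to a subsequence that converges in law to some $(X,D,M)$. Then $X=X(0)+D+M$, and $X$ inherits \eqref{tail}.

The total variation of $D^n_j$ on $[0,T]$ has bounded mean. Total variation is lower semicontinuous, so $D_j$ has locally finite variation. By uniform integrability, the martingale identities for $M_j^n$ and $M_j^nM_k^n-[M_j^n,M_k^n]$ pass to the limit, in the filtration generated by $(X,D,M)$. Thus $M_j$ is a martingale, $X_j$ is a continuous semimartingale, and \eqref{brn} gives
\begin{equation}\label{br}
d[X_j,X_k]=d[M_j,M_k]=2\delta_{jk}\TT_jX_j\,dt .
\end{equation}

\medskip\noindent\emph{Step 2: the limit spends no time on resonances.}
Fix a finite $\Lambda\subset\CC_N$. Call $x\in[0,\infty)^\Lambda$ \emph{nonresonant} if the frequencies $\omega_k(x_k)$, taken over those $k\in\Lambda$ with $x_k>0$, are rationally independent. We claim that, almost surely, $X_\Lambda(t)=(X_k(t))_{k\in\Lambda}$ is nonresonant for almost all $t$.

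For $m\in\Z^\Lambda$, the process $Y_m=\sum_km_k\omega_k(X_k)$ is a semimartingale by It\^o's formula. Apply (F2)(i) to $Y_m$ and the set $\{0\}$, and then to $X_k$ and the zero set of $\omega_k'$. By \eqref{br}, almost surely and for almost all $t$,
\begin{equation}\label{occ}
\one_{\{Y_m=0\}}\sum_k\TT_k\,m_k^2\,\omega_k'(X_k)^2X_k=0,\qquad \one_{\{\omega_k'(X_k)=0\}}X_k=0\quad(k\in\Lambda).
\end{equation}
This holds for all $m$ simultaneously, as $\Z^\Lambda$ is countable. At such a time, $Y_m=0$ forces $m_k=0$ for every $k$ with $X_k>0$. This is the claim.

\medskip\noindent\emph{Step 3: proof of \textup{(iii)}.}
Suppose $|h|\le C(1+|u|)^\kappa$ on $\C^\Lambda$. For each $\eta>0$ there is $\tilde h\in C_c^\infty(\C^\Lambda)$ with $|h-\tilde h|\le\eta(1+|u|)^{\kappa+1}$, and the same bound then holds for $|\av h-\av{\tilde h}|$. By the moment bounds, we may therefore assume $h\in C_c^\infty(\C^\Lambda)$.

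Let $\Phi_su=(e^{is\omega_k(I_k)}u_k)_{k\in\Lambda}$ be the flow of $A$. For $\ell>0$ put
\[
h_\ell=\frac1\ell\int_0^\ell h\circ\Phi_s\,ds,\qquad \psi=\int_0^\ell\Big(1-\frac s\ell\Big)\,h\circ\Phi_s\,ds .
\]
The flow is $C^2$ and preserves the actions, so $\psi\in C^2_c(\C^\Lambda)$. Since $A(h\circ\Phi_s)=\partial_s(h\circ\Phi_s)$, integration by parts gives
\[
h_\ell-h=A\psi=\eps_nL\psi-\eps_n^aB\psi-\eps_nS\psi .
\]
By It\^o's formula, $\int_0^tL\psi(u^n)\,ds$ equals $\psi(u^n(t))-\psi(u^n(0))$ minus a martingale whose bracket at time $t$ is bounded uniformly in $n$. The functions $B\psi$ and $S\psi$ grow at most polynomially. Hence, for fixed $\ell$,
\begin{equation}\label{cob}
\E\Big|\int_0^t(h_\ell-h)(u^n)\,ds\Big|=\E\Big|\int_0^tA\psi(u^n)\,ds\Big|\longrightarrow0 .
\end{equation}
The function $e_\ell(x)=\max_{I(u)=x}|h_\ell(u)-\av h(x)|$ is continuous and bounded by $2\sup|h|$. By \eqref{cob}, the upper limit of the left side of \eqref{erg} is at most
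\[
\lim_n\E\int_0^te_\ell(I^n_\Lambda(s))\,ds=\E\int_0^te_\ell(X_\Lambda(s))\,ds .
\]
The set $\{I(u)=x\}$ is a torus with one circle for each $k$ such that $x_k>0$. So (F4) shows that $e_\ell(x)\to0$ as $\ell\to\infty$ at every nonresonant $x$. By Step~2 and dominated convergence, the last expectation tends to zero as $\ell\to\infty$. This proves (iii).

\medskip\noindent\emph{Step 4: proof of \textup{(i)} and \textup{(ii)}.}
Apply (iii) to the terms $g_j\cdot u_j$ and $B\chi_j$ of \eqref{LJ}. Their averages are $R_j$ and $0$. Since $\eps_n^{2a-1}\le1$ and $\eps_n^a\to0$, we obtain
\[
D_j(t)=\int_0^t\big(R_j(X(s))+\TT_j\big)\,ds .
\]
By \eqref{br}, fact (F2)(ii) applies to $X_j=|X_j|$, and gives $\int_0^t\one_{\{X_j=0\}}\,dX_j=0$. The martingale part of this integral has zero bracket, and $R_j(x)=0$ when $x_j=0$. Therefore $\TT_j\int_0^t\one_{\{X_j=0\}}\,ds=0$, which is (ii).

By (ii), \eqref{br} and L\'evy's theorem, the processes $W_j=\int\one_{\{X_j>0\}}(2\TT_jX_j)^{-1/2}\,dM_j$ are independent Brownian motions, and $dM_j=\sqrt{2\TT_jX_j}\,dW_j$. This proves (i).
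\end{proof}

\section{Proof of the theorem}

Uniformity in $N$ comes from an elementary observation. Let $z_{\eps,N}$ (for $N<\infty$) and $z_N$ (for $N\le\infty$) be points of a metric space such that
\begin{equation}\label{seq}
z_{\eps_n,N_n}\to z_N\qquad\text{whenever $\eps_n\to0$ and $N_n\to N\le\infty$.}
\end{equation}
Then $z_{\eps,N}\to z_N$ as $\eps\to0$ uniformly in $N$, and $z_N\to z_\infty$. Indeed, given $\delta>0$, there are $\eps_0,N_0$ with $\dist(z_{\eps,N},z_\infty)\le\delta$ for $\eps<\eps_0$ and $N>N_0$. Letting $\eps\to0$ gives $\dist(z_N,z_\infty)\le\delta$ for $N>N_0$. So $\dist(z_{\eps,N},z_N)\le2\delta$ for $\eps<\eps_0$ and $N>N_0$, and only finitely many $N$ remain.

\medskip\noindent\emph{Part \textup{(a)}.}
Apply Proposition~\ref{limit} to the solutions started from $u_0$. Every subsequence of $I^n$ has a further subsequence converging in law to a solution of \eqref{avg} on $\CC_N$ that satisfies \eqref{tail} and has initial law $\Law I(u_0)$. By Lemma~\ref{uniq}, the law of this solution depends only on $N$. Hence $I^n$ converges to it along the whole sequence. In particular, \eqref{seq} holds for the laws of $I^\eps_\Lambda$ on $C([0,T];\R^\Lambda)$, for every finite $\Lambda$. This proves (a).

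\medskip\noindent\emph{Part \textup{(b)}} is contained in Lemmas~\ref{tails} and~\ref{mix}.

\medskip\noindent\emph{Part \textup{(c)}.}
Apply Proposition~\ref{limit} to the stationary solutions, allowing $N=\infty$ only under the uniqueness hypothesis in (c). The limit $X$ is a stationary solution of \eqref{avg}, and $\sup_j\E X_j(0)<\infty$ by \eqref{tail}. So $\Law X(t)=\pi^N$. Let $h$ be a bounded continuous function on $\C^\Lambda$. By stationarity and \eqref{erg}, along the subsequence,
\[
\lim_n\E\,h(u^n(0))=\lim_n\E\av h(I^n(0))=\int\av h\,d\pi^N .
\]
Thus $u^n_\Lambda(0)$ converges in law to $(\sqrt{2x_k}\,e^{i\ph_k})_{k\in\Lambda}$, where $(x,\ph)$ has law $\pi^N\times d\ph$.

By Proposition~\ref{limit}(ii), $\pi^N\{x_k=0\}=0$. So the map $u\mapsto(I,\ph)$ on $\C^\Lambda$ is continuous almost everywhere for the limit law. Therefore $(I,\ph)(u^n_\Lambda(0))$ converges in law to the $\Lambda$-marginal of $\pi^N\times d\ph$. This limit does not depend on the subsequence, so the whole sequence converges. Taking $N_n=N$ and $\Lambda=\CC_N$ gives the first claim of (c). Under the uniqueness hypothesis we have verified \eqref{seq}, which gives the second claim.

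\medskip\noindent\emph{Part \textup{(d)}.}
By (a), $\lim_{\eps\to0}\Law I^\eps(t)=\Law I^0(t)$, and this tends to $\pi^N$ as $t\to\infty$ by (b). By (b), $\lim_{t\to\infty}\Law I^\eps(t)$ is the law of $I$ under $\mu^{\eps,N}$, and this tends to $\pi^N$ as $\eps\to0$ by (c). \qed

\section{Two complements}

The proof of the theorem is complete. The same argument gives two supplementary statements of \cite{D}.

\subsection*{Estimates for the limit}

Theorem 4.6 of \cite{D} adds that $\sup_{t\le T}I^0_j(t)$ has an exponential moment bounded uniformly in $j$ and $N$. This follows from \eqref{tail}. It also states that, for each $j$,
\[
\int_0^T\PP(I^0_j(t)<\delta)\,dt\to0\quad\text{as $\delta\to0$, uniformly in $N$.}
\]
To see this, consider $\E\int_0^T(2-I_j^0(t)/\delta)^+\,dt$, which dominates the integral above. It is continuous in $N$ on the compact set $\{N\le\infty:j\in\CC_N\}$, because $z_N\to z_\infty$ in the proof of (a). It decreases to $0$ as $\delta\downarrow0$ by Proposition~\ref{limit}(ii). Dini's theorem gives the uniformity.

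\subsection*{Arbitrary spins when $a\ge1$}

Remark 2.5 of \cite{D} says that (H1) can be relaxed when $a\ge1$. Let the $\omega_j$ be arbitrary $C^1$ functions near $[0,\infty)$ whose derivatives vanish only on null sets. Let $G\in C^2$ satisfy $x^{1/2}|G'(x)|\le C(1+x^{(p-1)/2})$. As in \cite{D}, assume \eqref{diss} for all $\gamma$ near $1$, with $c$ independent of $\gamma$. The theorem remains true, with three changes to the proof.

First, take $\chi_j=0$. Then $LI_j=g_j\cdot u_j+\TT_j+\eps^{a-1}BI_j$. As in \eqref{homol}, $BI_j=-\frac12\sum_{k\sim j}\partial_{\ph_j}G_{jk}$, so $\av{BI_j}=0$. In Lemma~\ref{tails}, antisymmetry gives
\[
\Big|\sum_kw_kBI_k\Big|=\frac14\Big|\sum_k\sum_{l\sim k}(w_k-w_l)\,\partial_{\ph_k}G_{kl}\Big|\le C(1-\gamma)\sum_kw_k(1+|u_k|^p),
\]
with $C$ independent of $\gamma\in[1/2,1)$. For a fixed $\gamma$ close to $1$, the dissipation absorbs this term.

Second, the function $\psi$ in Step~3 is now only in $C^1_c$. Mollifying it changes $A\psi$ by a uniformly small amount, so \eqref{cob} still holds.

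Third, $Y_m$ need not be a semimartingale, so we prove the first identity in \eqref{occ} directly. Let $\lambda\in C^1_c(\R^\Lambda)$ agree with $\sum_km_k\omega_k(x_k)$ near a cube $[0,K]^\Lambda$. Let $\lambda_\delta$ be its mollification at scale $\delta$ by an even kernel. As $\delta\to0$, uniformly,
\[
\lambda_\delta-\lambda=o(\delta),\qquad\nabla\lambda_\delta-\nabla\lambda=o(1),\qquad\nabla^2\lambda_\delta=o(1/\delta).
\]
Take $\zeta\in C_c^\infty(\R)$ with $\zeta''(0)=1$, and put $H_\delta=\delta^2\zeta(\lambda_\delta/\delta)$. Then $H_\delta$ and $\nabla H_\delta$ tend to zero uniformly, while $\partial_k^2H_\delta\to\one_{\{\lambda=0\}}(\partial_k\lambda)^2$ boundedly and pointwise. Letting $\delta\to0$ in It\^o's formula for $H_\delta(X_\Lambda)$ gives
\[
\sum_k\int_0^t\one_{\{\lambda(X_\Lambda)=0\}}\,(\partial_k\lambda)^2(X_\Lambda)\,d[X_k]=0 .
\]
Since $K$ is arbitrary, this is the first identity in \eqref{occ}.

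\end{document}
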